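\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}

\begin{document}

\title{Persistent currents from momentum-space fragmentation with interactions of optimally short range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilbert space fragmentation (HSF) in momentum space can protect persistent currents (PCs) without an energy barrier. The model in which Kunimi and Danshita found this mechanism has interactions that do not decay with distance and that break translational symmetry. We realize the mechanism, for bosons and for spinless fermions, with translation-invariant two-body interactions that decay almost exponentially. The PC states have nearly the full entropy of the ideal gas and survive arbitrary spatial disorder in the interaction strength. We also prove that the range is optimal. For nondecreasing $w$, HSF in momentum space is possible with an interaction tail $e^{-w(R)}$ if and only if $\sum_R w(R)/R^2<\infty$. When this sum diverges, every few-body interaction leaves only subexponentially many subsectors, and for fermions no subsector has a macroscopic average current.
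\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A ring of particles with short-range interactions carries no macroscopic current in thermal equilibrium~\cite{Bohm1949,Watanabe2019}. A macroscopic persistent current (PC) therefore needs something that prevents equilibration. In superfluids this is an energy barrier against phase slips~\cite{LangerFisher1967}. In integrable chains it is a conserved quantity that overlaps with the current~\cite{Zotos1997}.

Another way to prevent equilibration is Hilbert space fragmentation (HSF), in which kinetic constraints divide the basis states into exponentially many disconnected subsectors~\cite{Sala2020,Khemani2020,Moudgalya2022}. Kunimi and Danshita~\cite{Kunimi2023} obtained PCs by imposing such constraints in momentum space. They constructed a two-body Hamiltonian, counted exponentially many frozen states, found strong HSF by exact diagonalization, and showed that frozen states can carry a current. Their interaction, however, does not decay with distance and breaks translational symmetry. For fermions it is also not extensive, since its norm stays bounded as the ring grows. This leaves open whether the mechanism is compatible with locality.

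Related constructions do not settle the question. Exponentially large solvable subspaces, including ballistic ones, have been embedded in spin chains, ladders, and the Hubbard model~\cite{Znidaric2013,Iadecola2019,Katsura2024}. They are defined by real-space patterns or by internal states. Plane-wave eigenstates are known for interacting fermions in the continuum, where they rely on chirality~\cite{Schindler2022,Martin2022}. For a single lattice band, we know of no short-range model with HSF in momentum space, and of no result that limits the range of such a model.

In this paper, we determine how short the range can be. Let the total strength of the interaction beyond distance $R$ be $O(e^{-w(R)})$, with $w\ge0$ nondecreasing. We prove that HSF in momentum space can occur if and only if
\begin{align}
\sum_{R=1}^{\infty}\frac{w(R)}{R^2}<\infty.\label{eq:criterion}
\end{align}
Thus a tail $e^{-R/\ln^2R}$ is possible, whereas $e^{-R/\ln R}$, exponential decay, and finite range are not. Whenever Eq.~(\ref{eq:criterion}) holds, we give an extensive two-body interaction with translation, inversion, and time-reversal symmetries and with exponentially many PC states. The converse holds for any fixed number of bodies and assumes no spatial symmetry.

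Condition~(\ref{eq:criterion}) is the classical threshold, due to Ingham and Beurling among others, for a Fourier transform to vanish on a large set~\cite{Ingham1934,Koosis1988}. Our model combines Ingham's functions with the embedding method of Shiraishi and Mori~\cite{Shiraishi2017}. The converse combines Beurling's theorem with a proof that a vanishing fraction of forbidden collisions cannot fragment the Fock space.

Section~\ref{sec:model} defines the range and introduces the model. Sections~\ref{sec:hsf}--\ref{sec:stability} treat its subsectors, its PC states, and their stability. Sections~\ref{sec:bosons} and \ref{sec:fermions} prove the converse for bosons and fermions. Section~\ref{sec:strong} bounds the strength of HSF for short-range two-body interactions, and Sec.~\ref{sec:summary} concludes.

\section{Model}\label{sec:model}

The system is a ring of $M$ sites with $N$ identical particles, which are soft-core bosons (upper signs below) or spinless fermions (lower signs). We set $\hbar$ and the lattice spacing to one and write $\hat a_j=M^{-1/2}\sum_l e^{ik_lj}\hat b_l$, where $k_l=2\pi l/M$ and $l\in\mathbb Z_M$. Fock states $\ket{\bm n}$ are the joint eigenstates of $\hat n_l=\hat b_l^\dagger\hat b_l$. All limits are taken with $N/M\to\nu>0$, and $\nu<1$ for fermions. The number of Fock states is $D_N=e^{Ms(\nu)+o(M)}$, with
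\begin{align}
s(\nu)=-\nu\ln\nu\pm(1\pm\nu)\ln(1\pm\nu).
\end{align}

We join two Fock states if the Hamiltonian has a nonzero matrix element between them. The connected components are the subsectors, and a subsector of dimension $D_{\rm sub}=1$ is a frozen state. HSF in momentum space means that the number $\mathcal N_{\rm sub}$ of subsectors grows exponentially with $M$. We call it strong if $\max(D_{\rm sub})/D_N$ is exponentially small. Unlike Ref.~\cite{Kunimi2023}, we do not pass to inversion eigenstates, since they carry no current.

First, we specify the class of Hamiltonians to which Eq.~(\ref{eq:criterion}) refers. Let $\hat H$ be Hermitian, number conserving, and normal ordered, with terms of up to $p$ bodies for a fixed $p\ge2$. The terms with fewer than $p$ bodies are arbitrary. We write the $p$-body term as
\begin{align}
\hat H^{(p)}=\sum_{j=1}^M\sum_{\bm r\in\mathbb Z^{2p-1}}&t_j(\bm r)\,\hat a^\dagger_{j+r_1}\cdots\hat a^\dagger_{j+r_p}\notag\\
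&\times\hat a_{j+r_{p+1}}\cdots\hat a_{j+r_{2p-1}}\hat a_j.\label{eq:general}
\end{align}
The coefficient $t_j=t_{j+M}$ may depend on $M$. As a function of the $2p$ positions in $\mathbb Z$, it is taken (anti)symmetric in the creation positions and in the annihilation positions. We say that the interaction has \emph{tail $e^{-w}$} if
\begin{gather}
|t_j(\bm r)|\le\mu(\bm r),\qquad\sum_{|\bm r|\ge R}\mu(\bm r)\le Ce^{-w(R)},\label{eq:tail}\\
\frac1M\sum_{j,\bm r}|t_j(\bm r)|^2\ge c>0.\label{eq:extensive}
\end{gather}
Here $|\bm r|=\max_a|r_a|$, and the summable function $\mu$ and the constants are independent of $M$. Equation~(\ref{eq:extensive}) says that the interaction survives in the thermodynamic limit. It excludes the ideal gas, in which every Fock state is frozen.

In momentum space, Eq.~(\ref{eq:general}) reads
\begin{align}
\hat H^{(p)}=M^{1-p}\sum_{l_1,\ldots,l_{2p}}&\Gamma_q(k_{l_1},\ldots,k_{l_{2p-1}})\notag\\
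&\times\hat b^\dagger_{l_1}\cdots\hat b^\dagger_{l_p}\hat b_{l_{p+1}}\cdots\hat b_{l_{2p}},\label{eq:momentum}
\end{align}
where $q=\sum_{a\le p}l_a-\sum_{a>p}l_a\in\mathbb Z_M$ is the momentum transfer and
\begin{align}
\Gamma_q(\bm\xi)&=\sum_{\bm r}\tilde t_q(\bm r)\,e^{-i\sum_{a\le p}\xi_ar_a+i\sum_{a>p}\xi_ar_a},\label{eq:vertex}\\
\tilde t_q(\bm r)&=\frac1M\sum_je^{-ik_qj}t_j(\bm r).
\end{align}
We call $(l_1,\ldots,l_{2p})$ a \emph{collision} from the last $p$ modes to the first $p$. It is \emph{allowed} if its $2p$ modes are distinct and $\Gamma_q\ne0$. An allowed collision joins two Fock states whenever its incoming modes are occupied and, for fermions, its outgoing modes are empty. No cancellation can occur: terms of lower order cannot move $p$ particles, and all reorderings of the collision contribute equally.

Next, we construct the model. Assume Eq.~(\ref{eq:criterion}). Appendix~\ref{app:form} gives, for arbitrarily small $\kappa\in(0,\pi/2)$, a real even sequence with
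\begin{align}
|\phi_r|\le C\exp\bigl[-w(2|r|+1)-\sqrt{|r|}\,\bigr],\label{eq:phi}
\end{align}
such that $g(k)=\sum_r\phi_re^{ikr}$ is positive for $|k|<\kappa$ and zero for $\kappa\le|k|\le\pi$. The operators
\begin{align}
\hat\chi_j=\sum_{r\in\mathbb Z}\phi_r\hat a_{j+r},\qquad
\hat\psi_j=\sum_{r\in\mathbb Z}(-1)^r\phi_r\hat a_{j+r}
\end{align}
are localized near site $j$. Yet $\hat\chi_j$ contains only the modes of the window $W_0=\{l:|k_l|<\kappa\}$, and $\hat\psi_j$ only those of $W_\pi=\{l:|k_l-\pi|<\kappa\}$, with momenta taken modulo $2\pi$. Our Hamiltonian is
\begin{align}
\hat H={}&-J\sum_j(\hat a^\dagger_{j+1}\hat a_j+{\rm H.c.})+\sum_jV_j\hat\psi_j^\dagger\hat a_j^\dagger\hat a_j\hat\psi_j\notag\\
&+\sum_jV'_j\hat\chi_j^\dagger\hat\chi_{j+1}^\dagger\hat\chi_{j+1}\hat\chi_j.\label{eq:model}
\end{align}
Until Sec.~\ref{sec:stability}, we take $V_j=V$ and $V_j'=V'$, real and not both zero. Then $\hat H$ is invariant under translations, inversion, and time reversal. Only $q=0$ contributes to Eq.~(\ref{eq:momentum}), with
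\begin{align}
4\Gamma_0={}&V(h_1\pm h_2)(h_4\pm h_3)\notag\\
&+V'g_1g_2g_3g_4(\omega_2^*\pm\omega_1^*)(\omega_3\pm\omega_4),\label{eq:modelvertex}
\end{align}
where $g_a=g(k_{l_a})$, $h_a=g(k_{l_a}-\pi)$, and $\omega_a=e^{ik_{l_a}}$. We verify in Appendix~\ref{app:form} that this interaction has tail $e^{-w}$.

The first term of Eq.~(\ref{eq:modelvertex}) scatters particles of any momentum, provided that one partner lies in $W_\pi$ before the collision and one lies there afterward. This is a momentum-space analog of a facilitation constraint~\cite{Fredrickson1984}. The second term scatters pairs inside $W_0$. The two terms are never nonzero for the same collision.

\section{Results}\label{sec:results}

\subsection{Fragmentation with short-range interactions}\label{sec:hsf}

We begin by showing that the model has HSF in momentum space. A Fock state with both windows empty is annihilated by every $\hat\psi_j$ and $\hat\chi_j$, so it is frozen. Let $M_W=|W_0\cup W_\pi|$, so that $M_W/M\to\lambda\equiv2\kappa/\pi$. The number $D_{\rm fr}$ of these states is $\binom{N+M-M_W-1}{N}$ for bosons and $\binom{M-M_W}{N}$ for fermions. For small $\kappa$, Stirling's formula gives
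\begin{align}
\lim_{M\to\infty}\frac{\ln D_{\rm fr}}{M}=(1-\lambda)\,s\!\left(\frac{\nu}{1-\lambda}\right)>0.\label{eq:frozen}
\end{align}
This proves that Eq.~(\ref{eq:criterion}) is sufficient for HSF. As $\kappa\to0$, the growth rate~(\ref{eq:frozen}) approaches its upper limit $s(\nu)$.

For $V'\ne0$ there are also exponentially many subsectors of exponentially large dimension. To see this, choose $m=\lfloor|W_0|/4\rfloor$ disjoint blocks of four consecutive modes in $W_0$ and put the pattern $1001$ on each. Place the other $N-2m$ particles outside both windows. By Eq.~(\ref{eq:modelvertex}), each block can change independently to $0110$, so $D_{\rm sub}\ge2^m$. Because $W_\pi$ is empty, the outer occupations never change. Each of the exponentially many outer patterns therefore gives a different subsector.

For $V=0$ the modes outside $W_0$ decouple, and every subsector has $D_{\rm sub}\le\binom{N+|W_0|}{|W_0|}$. The growth rate of this bound vanishes with $\kappa$, so the HSF is strong for small $\kappa$.

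For $V\ne0$ no mode decouples. In fact, for large $M$, an operator $\sum_lf_l\hat n_l$ is conserved only if it is proportional to the particle number. To prove this, fix $l$. Choose $l'$ at distance more than three from $l$, with $k_{l'}$ near $0$ or $\pi$, so that $|g(k_l-\pi)\pm g(k_{l'}-\pi)|\ge g(0)/3$. Since $g$ is uniformly continuous, the collisions $\{l,l'+1\}\to\{l+1,l'\}$ and $\{l-1,l'+1\}\to\{l,l'\}$ are both allowed. Conservation requires
\begin{align}
f_{l+1}-f_l=f_{l'+1}-f_{l'}=f_l-f_{l-1}.
\end{align}
On a ring, this forces $f$ to be constant. The HSF thus needs no analog of the conserved quantity $\sum_l(l-M/2)^2\hat n_l$ used in Ref.~\cite{Kunimi2023}.

\subsection{Persistent-current states}\label{sec:pc}

As in Ref.~\cite{Kunimi2023}, we define the current by a phase twist. Let $\hat H(\theta)$ be obtained by replacing $\hat a_x$ with $e^{-i\theta x}\hat a_x$ in each term, before $x$ is reduced modulo $M$. Then
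\begin{align}
\hat v\equiv-\partial_\theta\hat H(\theta)\big|_{\theta=0}=2J\sum_l\hat n_l\sin k_l+\hat v_{\rm int}.
\end{align}
Because $\sum_r|r\phi_r|<\infty$, this is a sum of quasilocal current densities. In each term of $\hat v_{\rm int}$, only one of the four operators is differentiated. Hence at least one factor $\hat\psi$, $\hat\chi$, $\hat\psi^\dagger$, or $\hat\chi^\dagger$ remains in the normal-ordered product. In a state with empty windows, it annihilates the ket or the bra. These frozen states therefore carry the current
\begin{align}
\bra{\bm n}\hat v(t)\ket{\bm n}=2J\sum_ln_l\sin k_l\label{eq:current}
\end{align}
at all times and for all interaction strengths.

These PC states reproduce the whole range of currents of the ideal gas. More precisely, given $\epsilon>0$ and sufficiently small $\kappa$, there is for large $M$ a map from all Fock states to frozen states with two properties. It changes the right-hand side of Eq.~(\ref{eq:current}) by at most $\epsilon M$, and it is at most $e^{\epsilon M}$-to-one.

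For bosons, the map moves the particles of each window to a fixed mode adjacent to that window. This changes $\sum_ln_l\sin k_l$ by at most $N(2\kappa+2\pi/M)$, and each image has at most $\binom{N+M_W}{M_W}$ preimages. For fermions, it moves the particles in the windows to any empty outer modes. The change is at most $2M_W$, and there are at most $\sum_{m\le2M_W}\binom Mm$ preimages. In both cases, the change per site and the growth rate of the number of preimages vanish with $\kappa$, which proves the claim.

\subsection{Stability of the persistent-current states}\label{sec:stability}

The derivations of Eqs.~(\ref{eq:frozen}) and (\ref{eq:current}) used only $\hat\psi_j\ket{\bm n}=\hat\chi_j\ket{\bm n}=0$. They remain valid for arbitrary $V_j$ and $V'_j$, which may be random and time dependent. We may also add
\begin{align}
\hat H'=\sum_j\bigl(\hat\psi_j^\dagger\hat O_j\hat\psi_j+\hat\chi_j^\dagger\hat O'_j\hat\chi_j\bigr),
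\end{align}
where $\hat O_j$ and $\hat O_j'$ are any local, Hermitian, number-conserving operators. This perturbation annihilates the frozen states, and its contribution to their current vanishes for the same reason as that of $\hat v_{\rm int}$. The PCs thus have infinite lifetime under a class of local disorder that destroys momentum conservation, however strong that disorder is.

As in Ref.~\cite{Kunimi2023}, the frozen states also remain eigenstates under any perturbation $\sum_lT_l\hat n_l$, but not under a generic potential $\sum_jU_j\hat a_j^\dagger\hat a_j$. The latter limitation cannot be removed by another choice of interaction. A state that is an eigenstate for all small $U_j$ is an eigenstate of every $\hat a_j^\dagger\hat a_j$, so its particles sit at fixed sites.

\subsection{Optimality of the range for soft-core bosons}\label{sec:bosons}

We turn to the converse. In this subsection and the next, $\hat H$ is any Hamiltonian satisfying Eqs.~(\ref{eq:tail}) and (\ref{eq:extensive}) with $\sum_Rw(R)/R^2=\infty$. We prove that
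\begin{align}
\lim_{M\to\infty}\frac{\ln\mathcal N_{\rm sub}}{M}=0.\label{eq:nogo}
\end{align}
The decay enters only through the following fact, proved in Appendix~\ref{app:zeros}. For each $M$ one can choose a transfer $q$ such that, among the $M^{2p-1}$ collisions with this transfer, the fraction $\eta_M$ that is not allowed obeys
\begin{align}
\lim_{M\to\infty}\eta_M=0.\label{eq:eta}
\end{align}
Below we use only collisions with this $q$.

For bosons, fix a small $\delta>0$ and a set $B$ of $\lceil\delta M\rceil$ modes. In a given subsector, take a Fock state with the fewest particles outside $B$. Let $A$ be its set of occupied modes outside $B$, and suppose that $|A|\ge\delta M$. Choose $p$ incoming modes from $A$ and $p-1$ outgoing modes from $B$. The transfer $q$ fixes the last outgoing mode. This produces at least $(\delta M)^{2p-1}$ collisions, so one of them is allowed once $\eta_M<\delta^{2p-1}$. It lowers the number of particles outside $B$ by at least $p-1$, which is a contradiction.

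Every subsector therefore contains a state that occupies at most $m=2\lceil\delta M\rceil$ modes, and
\begin{align}
\mathcal N_{\rm sub}\le\binom Mm\binom{N+m}{m}.
\end{align}
Letting $M\to\infty$ and then $\delta\to0$ gives Eq.~(\ref{eq:nogo}).

The proof also shows that a frozen bosonic state occupies only $o(M)$ modes. Such condensates can exist at finite range. For example, $\hat P_j=\hat a_{j+1}\hat a_{j-1}-\hat a_j^2$ annihilates $(\hat b_l^\dagger)^N\ket0$ for every $l$, so these states are frozen under the interaction $\sum_j\hat P_j^\dagger\hat P_j$.

\subsection{Optimality of the range for spinless fermions}\label{sec:fermions}

For fermions, the last outgoing mode may be Pauli blocked. We avoid this by using two collisions in an order that depends on the state.

We identify a Fock state with its set $S\subset\mathbb Z_M$ of occupied modes and use the distance $\rho(S,T)=|S\setminus T|$. The number of states within distance $yM/2$ of a given state is at most
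\begin{align}
\Omega(y)\equiv\sum_{m\le yM}\binom Mm\le e^{Ms(y)}\qquad(y\le1/2).
\end{align}
We also define
\begin{align}
\Delta_S(d)=|\{l\in S:l+d\notin S\}|=\tfrac12|S\triangle(S+d)|,
\end{align}
where $\triangle$ is the symmetric difference. This function is even and subadditive in $d$. Fix a small $\delta>0$. We call $S$ \emph{regular} if $\Delta_S(d)\ge\delta^2M/4$ for all but at most $\delta M/2$ values of $d$. The central step is the following descent property, which holds for all $M$ above a threshold independent of $S$ and $T$.

\emph{If $S$ is regular and $\rho(S,T)\ge\delta M$, then the subsector of $S$ contains a state strictly closer to $T$.}

To prove it, draw $x_1,\ldots,x_{2p-2}$ from $S\setminus T$, $y_1,\ldots,y_{2p-2}$ from $T\setminus S$, and $m_0$ from $\mathbb Z_M$, all uniformly and independently. Put
\begin{align}
m_1&=m_0+q+\sum_{a=1}^{p-1}(x_a-y_a),\\
m_2&=m_1+q+\sum_{a=p}^{2p-2}(x_a-y_a).
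\end{align}
The two collisions
\begin{align}
\mathcal C_1&:\{x_1,\ldots,x_{p-1},m_0\}\to\{y_1,\ldots,y_{p-1},m_1\},\notag\\
\mathcal C_2&:\{x_p,\ldots,x_{2p-2},m_1\}\to\{y_p,\ldots,y_{2p-2},m_2\}\notag
\end{align}
both have transfer $q$. We need three estimates.

(i) Each collision is uniformly distributed over at least $\delta^{2p-2}M^{2p-1}$ possibilities. It fails to be allowed with probability at most $\eta_M\delta^{2-2p}$.

(ii) Any two of the $4p-1$ modes coincide with probability at most $1/(\delta M)$.

(iii) The difference $d=m_2-m_0$ is independent of $m_0$ and takes each value with probability at most $1/(\delta M)$. By regularity, $\Delta_S(d)\ge\delta^2M/4$ with probability at least $1/2$. Hence the event that $m_0\in S$ and $m_2\notin S$ has probability at least $\delta^2/8$.

By Eq.~(\ref{eq:eta}), for large $M$,
\begin{align}
\frac{\delta^2}{8}>2\eta_M\delta^{2-2p}+\binom{4p-1}{2}\frac{1}{\delta M}.
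\end{align}
So there is a choice for which both collisions are allowed, all modes are distinct, $m_0\in S$, and $m_2\notin S$. If $m_1$ is empty, we apply $\mathcal C_1$ and then $\mathcal C_2$. If $m_1$ is occupied, we apply $\mathcal C_2$ and then $\mathcal C_1$. In either case no step is blocked, and the net effect is $x_a\to y_a$ for all $a$ together with $m_0\to m_2$. The distance to $T$ falls by at least $(2p-2)-1\ge1$, which proves the descent property.

Now fix $T$, and in each subsector take a state $S$ closest to $T$. Either $\rho(S,T)<\delta M$, or $S$ is not regular. In the second case, more than $\delta M/2$ shifts have $\Delta_S<\delta^2M/4$, and two of them differ by some $d$ with $1\le d\le2/\delta$. Subadditivity gives $|S\triangle(S+d)|<\delta^2M$. The set $S$ is determined by $d$, its first $d$ occupations, and $S\triangle(S+d)$. Therefore
\begin{align}
\mathcal N_{\rm sub}\le\Omega(2\delta)+\frac2\delta\,2^{2/\delta}\,\Omega(\delta^2).
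\end{align}
Letting $M\to\infty$ and then $\delta\to0$ gives Eq.~(\ref{eq:nogo}). This completes the proof of the criterion~(\ref{eq:criterion}) for both statistics.

For fermions, not even a single subsector can have a macroscopic average current. Let $\langle\cdot\rangle_{\mathcal K}$ be the uniform average over a subsector $\mathcal K$, and let $\langle\cdot\rangle_\nu$ be the infinite-temperature product state of density $\nu$. In Appendix~\ref{app:thermal} we deduce from the descent property that
\begin{align}
\lim_{M\to\infty}\max_{\mathcal K}\bigl|\langle\hat O\rangle_{\mathcal K}-\langle\hat O\rangle_\nu\bigr|=0\label{eq:thermal}
\end{align}
for every local operator $\hat O$, uniformly in its position. In the product state, a monomial has a nonzero expectation value only if its creation and annihilation sites agree. Such monomials are unchanged by the twist and do not appear in the current. Hence $\langle\hat v\rangle_{\mathcal K}/M\to0$ uniformly in $\mathcal K$, provided that the current density is a sum of local terms that converges in norm uniformly in position and in $M$. In particular, no frozen state carries a macroscopic PC.

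\subsection{Limit on strong fragmentation}\label{sec:strong}

In Sec.~\ref{sec:hsf}, strong HSF appeared when a finite fraction of the modes was decoupled. Finally, we show that this is unavoidable for translation-invariant two-body interactions of short range.

Let $p=2$, and let $t(\bm r)$ be independent of $j$ and $M$ and absolutely summable. No further decay is assumed. Let $Z$ be the set of momenta $k$ for which $\Gamma_0(k,\cdot,\cdot)$ vanishes identically. By (anti)symmetry and Hermiticity, modes with momenta in $Z$ do not appear in the interaction. Appendix~\ref{app:typical} proves
\begin{align}
\liminf_{M\to\infty}\frac{\overline{\ln D_{\rm sub}}}{M}\ge\left(1-\frac{|Z|}{2\pi}\right)s(\nu),\label{eq:typical}
\end{align}
where $|Z|$ is the Lebesgue measure and the bar averages over the subsector of a uniformly random Fock state. Strong HSF therefore requires $|Z|>0$.

The model~(\ref{eq:model}) attains this bound both for $V\ne0$, where $Z$ is empty, and for $V=0$, where $|Z|=2\pi-2\kappa$. The model of Ref.~\cite{Kunimi2023} lies outside its scope. There each mode takes part in only a bounded number of collisions, whereas a continuous vertex gives of order $M^2$ collisions to a mode at any fixed momentum outside $Z$.

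\section{Summary}\label{sec:summary}

We have shown that PCs protected by HSF in momentum space are compatible with translational symmetry and with almost exponentially decaying interactions. The PC states can have nearly the entropy of the ideal gas, and they survive arbitrary spatial disorder in the interaction strength. Equation~(\ref{eq:criterion}) gives the exact limit on the range, and Eq.~(\ref{eq:typical}) limits the strength of the fragmentation.

We close with a remark on experiments. Our model requires engineered correlated hopping, and we do not propose an implementation. The converse result narrows the search, since no finite-range or exponentially decaying few-body interaction in a single band can produce exact HSF in momentum space. The single-band assumption matters: fully polarized plane-wave states are frozen in the Hubbard model. The converse also leaves room for PCs of other origins, such as integrability or an energy barrier.

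\appendix

\section{CONSTRUCTION OF THE FORM FACTOR}\label{app:form}

We use Ingham's infinite product~\cite{Ingham1934}. For integers $r\ge1$, put $\tilde w(r)=w(2r+1)+\sqrt r$. Equation~(\ref{eq:criterion}) implies $\sum_r\tilde w(r)/r^2<\infty$. Let $r_n$ be the least $r\ge1$ with $\tilde w(r)\ge n$. Then
\begin{align}
\sum_{n\ge1}\frac1{r_n}\le\sum_{n\ge1}\sum_{r\ge r_n}\frac1{r^2}\le\sum_{r\ge1}\frac{\tilde w(r)}{r^2}<\infty.
\end{align}
With $\kappa_n=e/r_n$, the sum $\kappa=\sum_{n>n_0}\kappa_n$ is thus arbitrarily small for large $n_0$. Define $\phi_0=1$ and
\begin{align}
\phi_r=\prod_{n>n_0}\frac{\sin(\kappa_nr)}{\kappa_nr}\qquad(r\ne0).
\end{align}
Every factor has modulus at most one. Those with $n\le\tilde w(|r|)$ have $r_n\le|r|$ and modulus at most $1/e$. Hence $|\phi_r|\le e^{n_0+1-\tilde w(|r|)}$, which gives Eq.~(\ref{eq:phi}).

The sequence $\phi_r$ is the characteristic function of a sum of independent variables, uniform on $[-\kappa_n,\kappa_n]$. So $g/2\pi$ is the continuous probability density of this sum, whose support is $[-\kappa,\kappa]$. The property of being even and nonincreasing in $|k|$ is preserved under convolution and in the limit. It follows that $g>0$ on $(-\kappa,\kappa)$.

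To check Eq.~(\ref{eq:tail}), expand the $j$th interaction term of Eq.~(\ref{eq:model}) in monomials. Every site in a monomial has the form $j+r$ or $j+1+r$ and comes with a weight $|\phi_r|$. If the four sites span a distance of at least $R$, one offset obeys $2|r|+1\ge R$. The total weight of such monomials is at most a constant times
\begin{align}
\sum_{2|r|+1\ge R}|\phi_r|\le Ce^{-w(R)}\sum_re^{-\sqrt{|r|}}.
\end{align}
(Anti)symmetrization preserves the span and cannot increase this weight. Thus Eq.~(\ref{eq:tail}) holds with $\mu=|t|$. Equation~(\ref{eq:extensive}) holds because $t$ is independent of $j$ and $M$ and the vertex~(\ref{eq:modelvertex}) is not identically zero.

\section{NUMBER OF FORBIDDEN COLLISIONS}\label{app:zeros}

Here we prove Eq.~(\ref{eq:eta}). We use the following theorem of Beurling; see Ref.~\cite{Koosis1988}, Chap.~VII, or the statement in Ref.~\cite{Debnath2020}, Theorem~1.1. Let $\sigma$ be a nonzero finite complex measure on $\mathbb R$ with
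\begin{align}
\int_0^\infty\frac{-\ln|\sigma|([x,\infty))}{1+x^2}\,dx=\infty.
\end{align}
Then the zero set of its Fourier transform has Lebesgue measure zero.

We first extend this to several variables. Let $\tau\ne0$ be a function on $\mathbb Z^n$ with
\begin{align}
\sum_{|\bm r|\ge R}|\tau(\bm r)|\le C'e^{-w(R)/2},\label{eq:tautail}
\end{align}
where $\sum_Rw(R)/R^2=\infty$. We claim that its Fourier series is nonzero almost everywhere. For $n=1$ this is Beurling's theorem. For $n>1$, regard the series as a series in the first variable. One of its coefficients is a nontrivial series in $n-1$ variables that obeys Eq.~(\ref{eq:tautail}), and by induction it is nonzero almost everywhere. At each such point, the series in the first variable is nontrivial and also obeys Eq.~(\ref{eq:tautail}). The case $n=1$ and Fubini's theorem prove the claim.

Next we choose $q$. Parseval's identity and Eqs.~(\ref{eq:tail}) and (\ref{eq:extensive}) give
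\begin{align}
\sum_{q,\bm r}|\tilde t_q(\bm r)|^2\ge c,\qquad
\sum_{q,\bm r}\frac{|\tilde t_q(\bm r)|^2}{\mu(\bm r)}\le\|\mu\|_1,
\end{align}
where points with $\mu(\bm r)=0$ are omitted. Hence there is a $q$ with $\tilde t_q\ne0$ for which $\tau_M=\tilde t_q/\|\tilde t_q\|_2$ satisfies $\sum_{\bm r}|\tau_M|^2/\mu\le\|\mu\|_1/c$. By the Cauchy--Schwarz inequality, $\tau_M$ obeys Eq.~(\ref{eq:tautail}) with $C'$ independent of $M$.

Since $w(R)\to\infty$, every subsequence of $\tau_M$ has a further subsequence that converges in $\ell^1$. The limit $\tau$ has $\|\tau\|_2=1$ and obeys Eq.~(\ref{eq:tautail}). Along this subsequence, $\Gamma_q/\|\tilde t_q\|_2$ converges uniformly to a continuous function $\Gamma$ that is nonzero almost everywhere.

For any $\gamma>0$, the zeros of $\Gamma_q$ eventually lie in the closed set $\{|\Gamma|\le\gamma\}$. The upper limit of the fraction of grid points in a closed set is at most its normalized measure, and this measure tends to zero with $\gamma$. Collisions with a repeated mode form a fraction $O(1/M)$. Thus every subsequence of $\eta_M$ has a further subsequence tending to zero, which proves Eq.~(\ref{eq:eta}).

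For strictly finite range, Eq.~(\ref{eq:extensive}) is unnecessary. Any nonzero $\tilde t_q$ then gives a $\tau_M$ of bounded support. Even a single local $p$-body term is therefore enough for Eq.~(\ref{eq:nogo}).

\section{LOCAL OBSERVABLES IN FERMIONIC SUBSECTORS}\label{app:thermal}

Here we prove Eq.~(\ref{eq:thermal}). By Wick's theorem, $\bra S\hat O\ket S$ is a fixed polynomial in finitely many of the correlations
\begin{align}
c_r(S)=\bra S\hat a_j^\dagger\hat a_{j+r}\ket S=\frac1M\sum_{l\in S}e^{ik_lr}.
\end{align}
The same polynomial gives $\langle\hat O\rangle_\nu$ when $c_0=\nu$ and all other $c_r$ vanish. Fix $r\ne0$ and $0<\epsilon<1$. It suffices to show that states with $|c_r|\ge\epsilon$ form a uniformly vanishing fraction of every subsector.

Hoeffding's inequality for sampling without replacement~\cite{Hoeffding1963} states that a sum of $N$ draws from a population in $[-1,1]$ differs from its mean by at least $y$ with probability at most $2e^{-y^2/2N}$. Applied to the real and imaginary parts of $Mc_r$, it gives, for $M>|r|$,
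\begin{align}
|\{S:|c_r(S)|\ge\epsilon\}|\le4D_Ne^{-\epsilon^2M/4}.\label{eq:hoeffding}
\end{align}
Choose $\delta>0$ with $14\delta/\epsilon\le1/2$ and $s(14\delta/\epsilon)\le\epsilon^2/8$.

For large $M$, every $S$ with $|c_r(S)|\ge\delta$ is regular. Indeed, comparing $c_r(S)$ with $c_r(S+d)$ gives
\begin{align}
\Delta_S(d)\ge M|c_r(S)|\,|\sin(\pi rd/M)|.
\end{align}
This is at least $\delta^2M/4$ unless $rd/M$ lies within $\delta/8$ of an integer, which happens for at most $\delta M/4+|r|$ values of $d$.

Suppose that a subsector $\mathcal K$ contains a state $S_*$ with $|c_r(S_*)|\ge\epsilon$; otherwise there is nothing to prove. Choose a phase so that $u(S)={\rm Re}[e^{i\vartheta}c_r(S)]$ satisfies $u(S_*)\ge\epsilon$. Let $T$ be any state with $|c_r(T)|<\delta$. By Eq.~(\ref{eq:hoeffding}) with $\delta$ in place of $\epsilon$, there are at least $D_N/2$ such states for large $M$. We show that $\mathcal K$ comes close to each of them.

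Pair the modes of $T\setminus S_*$ with those of $S_*\setminus T$, and perform these $m\le M$ replacements in decreasing order of the gain in $u$. This gives a path $T_0=T,T_1,\ldots,T_m=S_*$ along which $u$ is concave. Consequently,
\begin{align}
u(T_n)\ge n\epsilon/M-\delta.
\end{align}
One replacement changes $u$ by at most $2/M$. For $n\ge n_*\equiv\lceil5\delta M/\epsilon\rceil$ and large $M$, any $S$ with $\rho(S,T_n)<\delta M+1$ therefore has $u(S)\ge\delta$ and is regular.

If $m\le n_*$, the state $S_*$ is already within distance $n_*$ of $T$. Otherwise we follow the path backward from $S_*$. Suppose that $S\in\mathcal K$ has $\rho(S,T_{n+1})<\delta M$, with $n\ge n_*$. Then $\rho(S,T_n)<\delta M+1$, and at most one descent step gives a state of $\mathcal K$ at distance less than $\delta M$ from $T_n$. In either case, $\mathcal K$ contains a state within distance $\delta M+n_*\le7\delta M/\epsilon$ of $T$. Counting the possible $T$ yields
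\begin{align}
|\mathcal K|\ge\frac{D_N}{2\,\Omega(14\delta/\epsilon)}\ge\frac12D_Ne^{-\epsilon^2M/8}.
\end{align}
By Eq.~(\ref{eq:hoeffding}), the fraction of states in $\mathcal K$ with $|c_r|\ge\epsilon$ is at most $8e^{-\epsilon^2M/8}$. This proves Eq.~(\ref{eq:thermal}).

\section{DIMENSION OF A TYPICAL SUBSECTOR}\label{app:typical}

Here we prove Eq.~(\ref{eq:typical}). Let $\bm n$ be a uniformly random Fock state and $\mathcal K$ its subsector. Then $\overline{\ln D_{\rm sub}}$ equals the conditional Shannon entropy $\mathsf H(\bm n|\mathcal K)$. We show that each interacting mode contributes nearly $s(\nu)$ to it.

Fix a small $\gamma>0$ and an integer $K$. Let $G_\gamma$ be the open set of momenta $k$ with $\max|\Gamma_0(k,\cdot,\cdot)|>\gamma$. Since $\Gamma_0$ is uniformly continuous, there is a $c_\gamma>0$ such that, for large $M$, every $l$ with $k_l\in G_\gamma$ has at least $c_\gamma M^2$ allowed collisions $\{l_3,l_4\}\to\{l,l_2\}$. Any other mode appears in at most $3M$ of them. A greedy choice gives at least $c_\gamma M/9$ collisions with mutually disjoint triples $\{l_2,l_3,l_4\}$.

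Form a set $\mathcal R$ by including each mode independently with probability $\gamma$. Each disjoint triple lies in $\mathcal R$ with probability $\gamma^3$, independently of the others. For each $l$, the probability that fewer than $K$ do so is exponentially small in $M$. For large $M$ we can therefore fix $\mathcal R$, with $|\mathcal R|\le2\gamma M$, that contains $K$ disjoint triples for every such $l$.

Let $G=\{l\notin\mathcal R:k_l\in G_\gamma\}$. For $l\in G$, let $\mathcal F_l$ denote the data consisting of $\mathcal K$ and all occupations outside $\mathcal R\cup\{l\}$. The chain rule and the fact that conditioning lowers entropy give
\begin{align}
\mathsf H(\bm n|\mathcal K)\ge\sum_{l\in G}\mathsf H(n_l|\mathcal F_l).\label{eq:chain}
\end{align}

Fix $l\in G$, and define two indicators for each of its $K$ triples. For bosons, $\alpha$ indicates $n_{l_3},n_{l_4}\ge1$, and $\beta$ indicates $n_{l_2}\ge1$. For fermions, they indicate $(n_{l_2},n_{l_3},n_{l_4})=(0,1,1)$ and $(1,0,0)$, respectively. The collision is a bijection from the states with $n_l=n$ and $\alpha=1$ to those with $n_l=n+1$ and $\beta=1$. Here $n\ge0$ for bosons and $n=0$ for fermions. This bijection preserves $\mathcal F_l$ and the uniform measure. If $\bar\alpha$ and $\bar\beta$ are the averages over the $K$ triples, then
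\begin{align}
\mathbb E[\bar\alpha\,1_{n_l=n}|\mathcal F_l]=\mathbb E[\bar\beta\,1_{n_l=n+1}|\mathcal F_l].\label{eq:balance}
\end{align}

As $M\to\infty$, any fixed number of occupations become independent, with weights proportional to $z^n$ and $z=\nu/(1\pm\nu)$. This follows by taking ratios of the binomial coefficients that count Fock states. By permutation symmetry, the convergence is uniform in the choice of modes. The limiting means $(\alpha_0,\beta_0)$ are $(z^2,z)$ for bosons and $(\nu^2(1-\nu),\nu(1-\nu)^2)$ for fermions. In both cases $\alpha_0/\beta_0=z$.

Let $P_n$ be the conditional probability of $n_l=n$ given $\mathcal F_l$. Equation~(\ref{eq:balance}) implies
\begin{align}
\beta_0\,\mathbb E\sum_n|P_{n+1}-zP_n|&\le\mathbb E|\bar\alpha-\alpha_0|+\mathbb E|\bar\beta-\beta_0|\notag\\
&\le K^{-1/2}+o(1),
\end{align}
where $n$ has the same range as in Eq.~(\ref{eq:balance}). The sum on the left bounds $\sum_n|P_n-z^nP_0|$ directly for fermions, and up to a factor $1/(1-z)$ for bosons. Since $P$ is normalized, its mean $\ell^1$ distance from the distribution proportional to $z^n$ is $O(K^{-1/2})+o(1)$.

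That distribution has entropy $s(\nu)$, and entropy is nonnegative and lower semicontinuous. Taking $K$ large and then $M$ large thus gives $\mathsf H(n_l|\mathcal F_l)\ge s(\nu)-\gamma$ for all $l\in G$. Because $G_\gamma$ is open, $\liminf|G|/M\ge|G_\gamma|/2\pi-2\gamma$. As $\gamma\to0$, we have $|G_\gamma|\to2\pi-|Z|$, and Eq.~(\ref{eq:chain}) gives Eq.~(\ref{eq:typical}).

For the model~(\ref{eq:model}) with $V\ne0$, equality follows from $D_{\rm sub}\le D_N$. For $V=0$, the subsector fixes all occupations outside $W_0$. Then $\mathsf H(\bm n|\mathcal K)\le|W_0|\,s(N/M)$, and equality holds again.

\begin{thebibliography}{99}
\bibitem{Bohm1949} D. Bohm, Phys. Rev. \textbf{75}, 502 (1949).
\bibitem{Watanabe2019} H. Watanabe, J. Stat. Phys. \textbf{177}, 717 (2019).
\bibitem{LangerFisher1967} J. S. Langer and M. E. Fisher, Phys. Rev. Lett. \textbf{19}, 560 (1967).
\bibitem{Zotos1997} X. Zotos, F. Naef, and P. Prelov\v{s}ek, Phys. Rev. B \textbf{55}, 11029 (1997).
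\bibitem{Sala2020} P. Sala, T. Rakovszky, R. Verresen, M. Knap, and F. Pollmann, Phys. Rev. X \textbf{10}, 011047 (2020).
\bibitem{Khemani2020} V. Khemani, M. Hermele, and R. Nandkishore, Phys. Rev. B \textbf{101}, 174204 (2020).
\bibitem{Moudgalya2022} S. Moudgalya and O. I. Motrunich, Phys. Rev. X \textbf{12}, 011050 (2022).
\bibitem{Kunimi2023} M. Kunimi and I. Danshita, Phys. Rev. A \textbf{108}, 063316 (2023), arXiv:2211.00785.
\bibitem{Znidaric2013} M. \v{Z}nidari\v{c}, Phys. Rev. Lett. \textbf{110}, 070602 (2013).
\bibitem{Iadecola2019} T. Iadecola and M. \v{Z}nidari\v{c}, Phys. Rev. Lett. \textbf{123}, 036403 (2019), arXiv:1811.07903.
\bibitem{Katsura2024} H. Katsura, C. Matsui, C. Paletta, and B. Pozsgay, arXiv:2412.13951.
\bibitem{Schindler2022} F. Schindler, N. Regnault, and B. A. Bernevig, Phys. Rev. B \textbf{105}, 035146 (2022), arXiv:2110.15365.
\bibitem{Martin2022} I. Martin and K. A. Matveev, Phys. Rev. B \textbf{105}, 045119 (2022), arXiv:2109.06220.
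\bibitem{Ingham1934} A. E. Ingham, J. London Math. Soc. \textbf{9}, 29 (1934).
\bibitem{Koosis1988} P. Koosis, \textit{The Logarithmic Integral I} (Cambridge University Press, Cambridge, 1988).
\bibitem{Shiraishi2017} N. Shiraishi and T. Mori, Phys. Rev. Lett. \textbf{119}, 030601 (2017).
\bibitem{Fredrickson1984} G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. \textbf{53}, 1244 (1984).
\bibitem{Debnath2020} S. Debnath and S. Sen, arXiv:2007.09458.
\bibitem{Hoeffding1963} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\end{thebibliography}

\end{document}
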